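\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Seq}{\mathbb S}
\newcommand{\NN}{\N^{\N}}
\newcommand{\cb}{\mathcal B}
\newcommand{\ci}{\mathcal I}
\newcommand{\cu}{\mathcal U}
\newcommand{\ov}{\overline}
\newcommand{\PCA}{\boldsymbol\Sigma^1_2}

\title{\bf The domains of sums of series\\[1ex] in duals of metrizable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonet and Defant proved that in a complete nuclear (DF)-space the sums of the rearrangements of a convergent series form an affine subspace. We determine exactly which subspaces occur, and we show that a series may have a single sum although no nonzero continuous functional makes it absolutely convergent. In every nonnuclear (DF)-space there are domains of sums which are not affine. For complete (DF)-spaces with steps of finite cotype we obtain a trichotomy. Subject to one obvious necessary condition, the domains of sums are precisely the affine subspaces of a certain form, or precisely the nonempty analytic sets, or precisely the nonempty $\PCA$ sets. The last case occurs in the dual of a K\"othe echelon space.
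\end{abstract}

\section*{Introduction}

The domain of sums $S(\sum u_k)$ of a convergent series in a locally convex space $E$ consists of the sums of its convergent rearrangements. Let $\Gamma$ be the space of all $f\in E'$ with $\sum|f(u_k)|<\infty$, and let $\Gamma^\perp$ be its annihilator in $E$. For $E=\R^n$ the theorem of Levy and Steinitz says that
\[
 S\bigl({\textstyle\sum} u_k\bigr)=\sum_{k=1}^\infty u_k+\Gamma^\perp .
\]
Banaszczyk \cite{B1}, \cite{B2} showed that this formula characterizes the nuclear spaces among the metrizable ones. Bonet and Defant treated the dual situation, and their main result \cite[Theorem 2.1]{BD} is the following.
\begin{quote}\it
In a complete nuclear (DF)-space every domain of sums is a translate of a subspace $\Gamma^\perp_{\rm loc}\subset\Gamma^\perp$. If the space is infinite dimensional and not isomorphic to $\varphi=\bigoplus_\N\R$, then some domain of sums is not closed.
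\end{quote}
They also proved that their formula forces a (DF)-space to be nuclear, provided that its convergent sequences converge locally \cite[Theorem 3.1]{BD}. Three questions remain. Which subspaces occur, and how much smaller than $\Gamma^\perp$ can they be? Can all domains of sums be affine in a nonnuclear (DF)-space? What happens without local convergence? In infinite dimensional Banach spaces a domain of sums can consist of two points \cite{KW} and, by a theorem of Wojtaszczyk \cite{W}, it can be any nonempty finite set; see \cite{KK} for the history.

To state the answers, let $(B_n)$ be a fundamental system of bounded sets in a (DF)-space $E$. The normed spaces $E_{B_n}$ which they span are the \emph{steps}.
\begin{itemize}
\item A set is \emph{accessible} if it lies in the sequential closure of the span of a bounded set. Every domain of sums is accessible, since the terms of a convergent series are bounded.
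\item A subspace is \emph{admissible} if it is the union of an increasing sequence of subspaces $L_n$, where $L_n$ is closed in $E_{B_n}$.
\item $E$ is \emph{wild} if it contains a bounded family $(x_s)$, indexed by the finite sequences of positive integers, which tends to zero along a tree $T$ if and only if $T$ is well-founded.
\end{itemize}
A space is not wild if its convergent sequences converge locally, or if its bounded sets are metrizable. A nonempty set is analytic if it is a continuous image of $\NN$. It is $\PCA$ if it is a continuous image of a coanalytic subset of a Polish space or, equivalently, of $\NN$. Our main result, contained in Theorems \ref{nuc} and \ref{class}, reads:
\begin{quote}\it
Let $A$ be a nonempty accessible subset of a complete (DF)-space $E$.
\begin{itemize}
\item[\rm(I)] If $E$ is nuclear, then $A$ is a domain of sums if and only if it is a translate of an admissible subspace.
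\item[\rm(II)] If $E$ is neither nuclear nor wild, then $A$ is a domain of sums if and only if it is analytic.
\item[\rm(III)] If $E$ is wild and its steps can be chosen of finite cotype, then $A$ is a domain of sums if and only if it is $\PCA$.
\end{itemize}
\end{quote}
The list is thus exhaustive when the steps are Hilbert spaces or, more generally, subspaces of $L_p$-spaces with $p<\infty$. We do not know whether the cotype assumption in (III) can be removed. Without it we prove that analyticity is sufficient and that being $\PCA$ is necessary.

Section 1 proves (I). It also shows that $\Gamma^\perp$ can be prescribed almost independently of the domain of sums, so that the Levy-Steinitz formula fails even after taking closures. Section 2 constructs series in arbitrary nonnuclear (DF)-spaces. One consequence is that a (DF)-space is nuclear if and only if all its domains of sums are affine. Section 3 proves (II) and (III). It ends with a K\"othe co-echelon space in which ZFC does not decide whether all domains of sums lying on a line are Lebesgue measurable.

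\section*{Preliminaries}

We refer to \cite{PB} for locally convex spaces and to \cite{Ke} for descriptive set theory. Spaces are real and Hausdorff. The closed, bounded, absolutely convex subsets of $E$ form the family $\cb(E)$. For $B\in\cb(E)$ we write $\|\cdot\|_B$ for the gauge of $B$, $E_B$ for its span with this norm, and $[B]$ for the space of limits in $E$ of sequences from $E_B$. A sequence converges locally if it converges in some $E_B$. A seminorm has \emph{finite rank} if it is the maximum of the moduli of finitely many continuous functionals.

A (DF)-space has a fundamental system $(B_n)$, that is, an increasing sequence in $\cb(E)$ such that each bounded set lies in some $B_n$. Moreover, each sequence in its dual which is uniformly bounded on every $B_n$ is equicontinuous. Admissibility of $L=\bigcup L_n$ does not depend on the system: for another system $(B'_k)$, take the closure in $E_{B'_k}$ of the span of those $L_n$ with $n\le k$ and $B_n\subset B'_k$.

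Let $\N=\{1,2,\dots\}$. We enumerate the set $\Seq$ of nonempty finite sequences in $\N$ as $s^1,s^2,\dots$ in such a way that the lengths satisfy $|s^h|\le h$. A tree is a subset $T$ of $\Seq$ closed under nonempty initial segments. A branch of $T$ is a $\sigma\in\NN$ all of whose initial segments $\sigma|m$ lie in $T$, and $T$ is well-founded if it has no branch. The well-founded trees form a coanalytic, non-Borel subset of $2^\Seq$. Each coanalytic $G\subset\NN$ has the form
\begin{equation}\label{normal}
 G=\{\alpha \mid T(\alpha)\text{ is well-founded}\},
\end{equation}
where the $T(\alpha)$ are trees and the relation $s^h\in T(\alpha)$ depends only on $\alpha|h$. A family $(x_s)$ tends to zero along $T$ if each zero neighbourhood contains $x_s$ for all but finitely many $s\in T$. For a bounded family in a (DF)-space this is a Borel condition on $T$ if convergent sequences converge locally or bounded sets are metrizable. Hence such spaces are not wild.

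The next two lemmas are of a familiar kind; compare \cite[Chapter 8]{PB} and the countable networks in \cite{GKL}. In both, $E$ is a (DF)-space with a fundamental system $(B_n)$, and
\[
 C_s:=\ov{s_1^{-1}B_1+\dots+s_m^{-1}B_m}\in\cb(E)\qquad\text{for } s=(s_1,\dots,s_m)\in\Seq .
\]

\begin{lemma}\label{df}
\begin{itemize}
\item[\rm(a)] Each zero neighbourhood contains $\bigcup_mC_{\sigma|m}$ for some $\sigma\in\NN$.
\item[\rm(b)] If $y_m\notin C_{\sigma|m}$ for all $m$, then $0$ is not in the closure of $\{y_m\mid m\in\N\}$.
\item[\rm(c)] A decreasing sequence of sets $Y_m$ tends to zero if and only if for every $\sigma$ there is $m$ with $Y_m\subset C_{\sigma|m}$. In particular, $x_k\to0$ if and only if for every $\sigma$ some $C_{\sigma|m}$ contains almost all $x_k$.
\end{itemize}
\end{lemma}

\begin{proof}
For a closed, absolutely convex zero neighbourhood $V$ choose $\sigma_i$ with $B_i\subset2^{-i}\sigma_iV$; this gives (a). For (b) take $f_m\in E'$ with $|f_m|\le1$ on $C_{\sigma|m}$ and $f_m(y_m)>1$. Then $|f_m|\le\sigma_i$ on $B_i$ for $m\ge i$, so $(f_m)$ is equicontinuous. Part (c) follows from (a) and (b).
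\end{proof}

\begin{lemma}\label{net}
Let $A\subset E$ be separable.
\begin{itemize}
\item[\rm(a)] There are sets $N_1,N_2,\ldots\subset E$ with the following property: if $x_k\to x$ in $E$ and $x\in A$, then each neighbourhood of $x$ includes some $N_i$ which contains almost all $x_k$.
\item[\rm(b)] There are $\phi_1,\phi_2,\ldots\in E'$ with no common zero in $A\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(b_m)$ be dense in $A$, and let $(N_i)$ enumerate the sets $b_m+2C_s$. Take $V$ and $\sigma$ as in the preceding proof. By Lemma \ref{df}(b), $x-b_m\in C_{\sigma|m}$ for some $m$. By Lemma \ref{df}(c) there is $l\ge m$ with $x_k-x\in C_{\sigma|l}$ for almost all $k$. These $x_k$ lie in $b_m+2C_{\sigma|l}\subset x+3V$, which proves (a). For (b), let $\phi_i$ be a continuous functional without zeros on $N_i$ whenever there is one, and apply (a) to constant sequences.
\end{proof}

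\section{The domains of sums in nuclear (DF)-spaces}

In a complete nuclear (DF)-space convergent sequences converge locally, and the steps can be chosen to be separable Hilbert spaces with compact inclusions. For a series which converges in $E_{B_1}$, let $Z_m$ be the set of finite subsums of $(u_k)_{k\ge m}$. The theorem of Bonet and Defant \cite[Theorem 2.1(a) and Remark 2.4]{BD} states that
\begin{equation}\label{bd}
 S\bigl({\textstyle\sum}u_k\bigr)=\sum_{k=1}^\infty u_k+\bigcup_nQ_n,\qquad
 Q_n:=\bigcap_m\ov{\operatorname{co}Z_m}^{\,E_{B_n}},
\end{equation}
and that the $Q_n$ are subspaces. Both parts of their theorem can be sharpened.

\begin{theo}\label{nuc}
Let $E$ be a complete nuclear (DF)-space.
\begin{itemize}
\item[\rm(a)] The domains of sums in $E$ are exactly the accessible translates of admissible subspaces.
\item[\rm(b)] Let $B\in\cb(E)$, and let $L\subset H\subset[B]$ be subspaces such that $L$ is admissible and of infinite codimension in $[B]$. Then there is a series with sum $0$ for which
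\[
 S\bigl({\textstyle\sum}u_k\bigr)=L\qquad\text{and}\qquad\Gamma^\perp=\ov H .
\]
\end{itemize}
\end{theo}

\begin{proof}
The necessity in (a) follows from \eqref{bd}. Adding one term translates the domain of sums, so for the sufficiency it is enough to consider an admissible subspace $L\subset[B]$. In that case put $H=L$.

Choose Hilbert steps as above with $B\subset B_1$, and write $\|\cdot\|_n$ for their norms. Let $X_n$ be the closure of $E_{B_1}$ in $E_{B_n}$, so that $[B_1]=\bigcup X_n$. Replacing $L_n$ by $L_n\cap X_n$, we may assume that $L_n\subset X_n$.

With a sequence $(v_k)$ in one of the steps we associate the series whose $k$-th block consists of $M_k$ repetitions of the pair $v_k/M_k,\,-v_k/M_k$. If $M_k$ grows fast enough, this series converges to $0$ in that step. Its space $Q_n$ is the intersection of the closures in $E_{B_n}$ of the sets
\[
 Y_m=\Bigl\{\sum_{k=m}^{l}t_kv_k\Bigm| l\ge m,\ |t_k|\le1\Bigr\},
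\]
and $f\in\Gamma$ if and only if $\sum|f(v_k)|<\infty$.

\smallskip
\emph{Case 1: some $X_n/L_n$ is finite dimensional.} For $m\ge n$ the closure of $L_n$ in $X_m$ lies in $L_m$ and has codimension at most $\dim X_n/L_n$. So these dimensions are eventually nonincreasing, and we may choose $n$ where they have become constant. Then $L_m$ is the closure of $L_n$ in $X_m$ for all $m\ge n$. Take a sequence $(v_k)$ in $L_n$ which has each point of $L_n$ as a cluster point in $X_n$. We get $Q_m=L_m$ for $m\ge n$, so the domain of sums is $L$. Here $L$ has finite codimension in $[B_1]$, so this case does not arise in (b).

\smallskip
\emph{Case 2: all $X_n/L_n$ are infinite dimensional.} Let $q_n(x)$ be the norm of the class of $x$ in the Hilbert space $X_n/L_n$. On $X_1$ we have $q_{n+1}\le q_n\le\|\cdot\|_1$. Moreover:
\begin{itemize}
\item[$(*)$] No inequality $q_n\le c\|\cdot\|_{n+1}$ holds on a finite codimensional subspace of $X_1$.
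\end{itemize}
Otherwise it would hold on a closed subspace of finite codimension in $X_n$, and the quotient map of $X_n$ onto $X_n/L_n$ would be compact.

Split $\N$ into infinite sets $K_n,K'_n$ $(n\ge2)$, and put $n_k=n$ for $k\in K_n\cup K'_n$. Let $(x_k)_{k\in K_n}$ be a sequence in $L_n$ having each point of $L_n$ as a cluster point in $X_n$. Choose $h_n\in H\cap X_n$ such that each element of some dense subset of $H$ occurs infinitely often, and put $x_k=h_n$ for $k\in K_n'$. The steps are separable, so $E\setminus\ov H$ is Lindel\"of, and there are $f_i\in E'$ with $\ov H=\bigcap\ker f_i$.

Take $y'_k\in X_1$ with $\|y'_k-x_k\|_{n_k}\le2^{-k-1}$ and $|f_i(y'_k)|\le2^{-k}$ for $i\le k$. By $(*)$ we can successively choose $w_k\in X_1$ with
\[
 \|w_k\|_{n_k}\le2^{-k-1},\qquad q_{n_k-1}(w_k)\ge2^k\|y'_k\|_1,\qquad f_i(w_k)=0\quad(i\le k),
\]
and such that $w_k$ is orthogonal to $w_1,\dots,w_{k-1}$ in $X_n/L_n$ for every $n<n_k$. Put $y_k=y'_k+w_k$. If $k$ belongs to some $K'_n$ and has an immediate predecessor $k^-$ there, let $v_k=y_k-y_{k^-}$. Otherwise let $v_k=y_k$.

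Each point of $L_n$, $n\ge2$, is a cluster point of $(v_k)$ in $X_n$, so $L_n\subset Q_n$. Conversely, let $x\in Q_n$. The sum of $q_n(v_k)$ over all $k$ with $n_k\le n$ is finite. Hence in $X_n/L_n$ the point $x$ is the limit of finite combinations $y^{(m)}=\sum t_ky_k$ which involve only indices $k\ge m$ with $n_k>n$. Let $w^{(m)}=\sum t_kw_k$ have the same coefficients. By orthogonality,
\[
 q_n(y^{(m)}-w^{(m)})\le\sum|t_k|2^{-k}q_n(w_k)\le2^{1-m}q_n(w^{(m)}).
\]
Thus $(w^{(m)})$ is bounded and also converges to $x$ in $X_n/L_n$. By orthogonality it is weakly null there, so $x\in L_n$. Now \eqref{bd} shows that the domain of sums is $L$.

Finally, $\sum_k|f_i(v_k)|<\infty$ for each $i$, whence $\Gamma^\perp\subset\ov H$. If $f\in\Gamma$, then
$|f(h_n)|\le\sum_{k\in K'_n}|f(v_k)|\to0$ as $n\to\infty$. So $f$ vanishes on a dense subset of $H$, and $\ov H\subset\Gamma^\perp$.
\end{proof}

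Apart from $\R^n$ and $\varphi$, every complete nuclear (DF)-space has a bounded set with infinite dimensional span. The choice $L=\{0\}$, $H=E_B$ therefore strengthens \cite[Corollary 2.5]{BD} as follows.

\begin{cor}
Each infinite dimensional, complete nuclear (DF)-space not isomorphic to $\varphi$ contains a series which has exactly one sum and for which $\Gamma^\perp$ is infinite dimensional. If the space has a total bounded set, as the space of tempered distributions does, one can even achieve $\Gamma=\{0\}$.
\end{cor}

\section{The construction of series in nonnuclear (DF)-spaces}

By the \emph{simplex} of $\R^R$ we mean the vectors $g_1,\dots,g_R$ obtained by subtracting from the unit vectors their mean. They add up to $0$ and satisfy $\|g_r\|_1\le2$ and $\|g_r\|_2\le1$. Moreover,
\begin{equation}\label{simplex}
 \Bigl\|\sum_{r\in I}g_r\Bigr\|_2^2=R\tau(1-\tau)\qquad\text{if }|I|=\tau R .
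\end{equation}
So they cannot be added in any order without producing a large partial sum.

Sets which are not analytic require an additional device. A \emph{test system} in $E$ consists of a set $B\in\cb(E)$, a subspace $F\subset E_B$ of countable dimension, and sets $\cu(s,R)$ of linear maps $\R^R\to F$, where $s\in\Seq$ and $R$ is a power of $2$. We require:
\begin{itemize}
\item[(T0)] $U(g_1+\dots+g_r)\in B$ for all $U\in\cu(s,R)$ and $r\le R$. For each finite rank seminorm $\rho$, every $\cu(s,R)$ contains a map into $\ker\rho$.
\end{itemize}
For every choice of $U_s\in\cu(s,R_s)$ and every tree $T$ we also require:
\begin{itemize}
\item[(T1)] If $T$ is well-founded, then $U_s(g_1+\dots+g_r)\to0$ along $T$, uniformly in $r$.
\item[(T2)] If $U_sz_s\to0$ along $T$ for some $z_s$ in the span of the simplex with $\|z_s\|_2\ge\sqrt{R_s}/3$, then $T$ is well-founded.
\end{itemize}

\begin{theo}\label{real}
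Let $A$ be a nonempty accessible subset of a nonnuclear (DF)-space $E$. Suppose that $A$ is analytic, or that $A$ is $\PCA$ and $E$ has a test system. Then $A$ is the domain of sums of a convergent series in $E$.
\end{theo}

Three lemmas prepare the proof. Nonnuclearity is used only in the first.

\begin{lemma}\label{block}
In a nonnuclear (DF)-space $E$ there are $B\in\cb(E)$, a continuous seminorm $p$ and a subspace $F\subset E_B$ of countable dimension with the following property. For each finite rank seminorm $\rho$ there are arbitrarily large powers $n$ of $2$ and linear maps $J:\R^{n^{31}}\to F\cap\ker\rho$ with
\[
 \|Jz\|_B\le n^{-1}\|z\|_1,\qquad p(Jz)\ge6n^{-2}\|z\|_2 .
\]
\end{lemma}

\begin{proof}
We apply the volume characterization of nuclear (DF)-spaces in \cite[Proposition 3.4]{BD} with $\varepsilon=1/200$. It gives $B$, $p$ and, for infinitely many $N$, an $N$-dimensional subspace $M\subset E_B$ on which $p$ is a norm and
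\[
 \operatorname{vol}(B\cap M)\ge N^{-N/200}\operatorname{vol}\{x\in M\mid p(x)\le1\}.
\]
Let $n$ be the largest power of $2$ with $n^{64}\le N$, and let $m=n^{32}$. Choose $x_1,\dots,x_m$ independently and uniformly in $B\cap M$.

Write $\Delta(X)$ for the essential supremum of the density of a random vector $X$ in $\R^N$. Bobkov and Chistyakov \cite[Theorem 1]{BC} proved that $\Delta(\sum X_i)^{-2/N}\ge e^{-1}\sum\Delta(X_i)^{-2/N}$ for independent $X_i$. So for $\|z\|_2=1$ the density of $\sum z_ix_i$ is at most $e^{N/2}/\operatorname{vol}(B\cap M)$. For large $N$ this yields
\[
 \mathbb P\Bigl(p\bigl({\textstyle\sum} z_ix_i\bigr)\le2n^{-1/2}\Bigr)\le\bigl(2\sqrt e\,n^{-1/2}N^{1/200}\bigr)^N\le2^{-N}.
\]
The unit sphere of $\R^m$ has a $1/N$-net with at most $(3N)^m<2^N$ points. Also $p(\sum z_ix_i)\le\sqrt m\,\|z\|_2\sup_Bp$, and $\sqrt m\le N^{1/4}$. Hence for large $N$ some choice of the $x_i$ satisfies
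\[
 p\bigl({\textstyle\sum} z_ix_i\bigr)\ge n^{-1/2}\|z\|_2\qquad\text{for all }z\in\R^m .
\]
Let $F$ be spanned by one such system for each of these $N$.

Suppose that $\ker\rho$ has codimension less than $k$, and take $n\ge36k$. Form $n^{31}$ disjoint groups of $k$ vectors $x_i$. In the $l$-th group choose a combination $x'_l\in\ker\rho$ whose coefficients have $\ell_1$-norm $1$, and hence $\ell_2$-norm at least $k^{-1/2}$. Then $Jz=n^{-1}\sum z_lx'_l$ is as required.
\end{proof}

The second lemma is Mazur's argument for constructing basic sequences.

\begin{lemma}\label{mazur}
Let $F_0\subset E_B$ be finite dimensional. Let $q$ be a continuous seminorm or the gauge of a set $C\in\cb(E)$ which absorbs $B$. Then there is a finite rank seminorm $\rho$ such that for each finite dimensional $M\subset E_B\cap\ker\rho$ some finite rank seminorm $q'\le q$ vanishes on $F_0$ and satisfies $q\le6q'$ on $M$.
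\end{lemma}

\begin{proof}
Both $q$ and $\tilde q(x)=\inf_{f\in F_0}q(x+f)$ are suprema of continuous functionals; for a gauge this holds because $C$ and $C+F_0$ are closed. Choose $\rho\le q$ of finite rank with $q\le2\rho$ on $F_0$. For $x\in\ker\rho$ and $f\in F_0$ we get $q(f)\le2q(x+f)$, and so $q(x)\le3\tilde q(x)$. Now choose $q'\le\tilde q$ of finite rank with $\tilde q\le2q'$ on $M$.
\end{proof}

The third lemma provides a finite family which can be summed in several ways that cannot be mixed. It develops the idea of summing a matrix by rows or by columns, which underlies the examples in \cite{KW} and \cite{W}.

\begin{lemma}[the ``switching lemma'']\label{switch}
Let a finite set $X$ be divided into at least two nonempty classes $X_d$. There are a finite set $\Omega$ and vectors $\lambda(\omega)\in\R^X$, $c(\omega)\in\Z^{2|X|^2}$ $(\omega\in\Omega)$ whose sums $\lambda(I)$, $c(I)$ over the sets $I\subset\Omega$ satisfy $\|\lambda(I)\|_\infty\le1$ and have the following properties.
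\begin{itemize}
\item[\rm(a)] For every $d$, the set $\Omega$ can be split into ordered pieces with $c=0$. There is one piece with $\lambda=1_{\{x\}}$ and one with $\lambda=-1_{\{x\}}$ for each $x\in X_d$, and all other pieces have $\lambda=0$. Every initial segment of a piece has $\|\lambda\|_1\le2$ and $\|c\|_1\le8$. In particular, $\lambda(\Omega)=0$ and $c(\Omega)=0$.
\item[\rm(b)] Let $\ci$ be a chain of subsets of $\Omega$ with $\|c(I)\|_2^2\le K$ for $I\in\ci$. Then there is $d$ such that $\sum_{x\notin X_d}|\lambda_x(I)|\le K$ for all $I\in\ci$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace each $x$ by two vertices $x^+,x^-$ of the same class, and order all vertices so that $x^+$ and $x^-$ are consecutive. Let $\Omega$ be the set of all edges joining vertices of different classes. For a vertex $w$ outside the class of $x$ put
\[
 \delta_x(I,w)=1_I(\{x^+,w\})-1_I(\{x^-,w\}).
\]
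Let $\lambda_x(I)$ be the mean of $\delta_x(I,\cdot)$. Let $c(I)$ list, for all $x$, the differences of consecutive values of $\delta_x(I,\cdot)$, padded with zeros. Both are additive in $I$.

(a) For $x\in X_d$ take as pieces the stars of $x^+$ and $x^-$, ordered by the other endpoints of their edges. For these stars $\delta_x=\pm1$ is constant, and $\delta_y=0$ for $y\ne x$. For an initial segment, $\delta_x$ has at most one jump. At most one other $\delta_y$ is nonzero, and only at one vertex. This gives the bounds. The remaining edges split into quadruples $\{x^\pm,y^\pm\}$, for which all $\delta$ vanish. A single edge has $\|\lambda\|_1\le1$ and $\|c\|_1\le4$, so the bounds hold for any order of a quadruple.

(b) For $I\in\ci$ at most $K$ of the functions $\delta_x(I,\cdot)$ are not constant. Call $x$ active for $I$ if $\delta_x(I,\cdot)$ is a nonzero constant. Then one of $x^\pm$ has its star inside $I$, and the other has its star disjoint from $I$. Suppose that $x$ is active for $I$, that $y$ is active for $I'\supset I$, and that their classes differ. Then some edge $\{x^\pm,y^\pm\}$ lies in $I$ but not in $I'$, which is absurd. So all elements that are active for some member of $\ci$ lie in one class.
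\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Write $A=\psi(G)$ with $G$ as in \eqref{normal} and $\psi$ continuous. In the analytic case take $G=\NN$ and $T(\alpha)=\emptyset$; the maps $U_j$ and the seminorms $q_{j,s}$ below are then $0$. The series is built in stages. A convergent rearrangement will have to select one cell from a partition at each late stage, and these cells will shrink to a point of $G$.

Take $B,p,F$ from Lemma \ref{block}. Enlarge $B$ and $F$ so that they contain the corresponding sets of the test system, $B$ meets $A$, and $A\subset[B]$. Fix a fundamental system with $B_1=B$, and sets $N_i$ for $A$ as in Lemma \ref{net}. Enlarge $F$ further so that it meets each nonempty set $E_B\cap N_{i_1}\cap\dots\cap N_{i_r}$.

Then each $\psi(\alpha)$ is the limit of a sequence $(x^\alpha_k)$ in $F$. Indeed, take a sequence in $E_B$ with this limit, and choose $x_k^\alpha\in F$ in all those $N_i$, $i\le k$, which contain a tail of it. By Lemma \ref{net} there are $\phi_i\in E'$ which separate the points of $\ov F\supset A$.

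\medskip
\emph{Step 1: the data of stage $j$.} We proceed recursively and construct, among other things, finite rank seminorms $0=\rho_0\le\rho_1\le\cdots$. Put $G_0=\emptyset$ and $G_j=\psi^{-1}(B_j)$. Choose a finite partition $D_j$ of $G_j$ into nonempty cells. Each cell $d$ is to be disjoint from $G_{j-1}$ or contained in a cell $d^-\in D_{j-1}$, its parent. We also require that, as $\alpha$ runs through a cell,
\begin{itemize}
\item $\psi(\alpha)$ stays in a set of $\rho_{j-1}$-diameter at most $2^{-j}$;
\item the set of those $i\le j$ for which $N_i$ contains almost all $x_k^\alpha$ is constant;
\item the longest segment $\alpha|h$, possibly empty, with $\alpha_1+\dots+\alpha_h<j$ is constant.
\end{itemize}
This is possible because $\psi(G_j)$ is bounded and $\rho_{j-1}$ has finite rank. We say that $d\in D_j$ \emph{opens gate} $h\ge1$ if $\alpha_1+\dots+\alpha_h=j-1$ on $d$. Then $h<j$, and we put $\varepsilon_d=1$ if $s^h\in T(\alpha)$ on $d$, and $\varepsilon_d=0$ otherwise.

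Pick $\alpha^d\in d$. Let $a_d=x_k^{\alpha^d}$, with $k$ so large that $a_d$ lies in all the sets $N_i$ of the second requirement and $(p+\rho_{j-1})(a_d-\psi(\alpha^d))\le2^{-j}$. Put $\beta_j=1+\sup_{B_{j+1}}(p+\rho_{j-1})$. However the next stage is chosen, we shall have
\begin{equation}\label{labels}
\begin{aligned}
 (p+\rho_{j-1})(a_d)&\le\beta_j&&\text{for }d\in D_j\cup D_{j+1},\\
 \rho_{j-1}(a_d-a_{d^-})&\le3\cdot2^{-j}&&\text{for }d\in D_{j+1}\text{ with a parent.}
\end{aligned}
\end{equation}
With $R_0=1$, set
\[
 \gamma_j=100\beta_j\sum_{i\le j}|D_i|+\max_{d\in D_j}\|a_d\|_B+R_{j-1}.
\]
Lemmas \ref{block} and \ref{mazur} give a power $n_j\ge2^j\gamma_j^2$ of $2$, a map $J_j$ from $H_j=\R^{n_j^{31}}$ into $F\cap\ker\rho_{j-1}$, and a finite rank seminorm $p_j\le p$. This seminorm vanishes on the ranges of all $J_i,U_i$ with $i<j$, and
\begin{equation}\label{J}
 \|J_jz\|_B\le\|z\|_1/n_j,\qquad\|z\|_2\le n_j^2\,p_j(J_jz).
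\end{equation}
Put $R_j=n_j^7$ and $L_j=n_j^8$.

By (T0) and Lemma \ref{mazur} we next choose $U_j\in\cu(s^j,R_j)$ with range in $\ker\rho_{j-1}\cap\ker p_j$, and finite rank seminorms $q_{j,s}\le\|\cdot\|_{C_s}$ for $s\in\{s^1,\dots,s^j\}$. They vanish on all $a_d$ chosen so far and on the ranges of $J_i$ $(i\le j)$ and $U_i$ $(i<j)$, and
\begin{equation}\label{U}
 \|U_jz\|_{C_s}\le6\,q_{j,s}(U_jz).
\end{equation}
Finally let $\rho_j$ be the maximum of $\rho_{j-1}$, $|\phi_j|$, $p_j$ and the $q_{j,s}$. Thus $p_j$ vanishes on the ranges of all the maps $J_i,U_i$ except $J_j$, and $q_{j,s}$ on the ranges of all except $U_j$.

\medskip
\emph{Step 2: the terms.} Put $H'_j=\R^{R_j}$. We define the terms in the direct sum $F\oplus\bigoplus_j(H_j\oplus H_j')$. They are carried to $E$ by the map $\Theta$ which is the identity on $F$, $J_j$ on $H_j$, and $U_j$ on $H'_j$.

In $H_j$ reserve disjoint groups of coordinates for the following vectors: a vector $e_j$, which is $R_j$ times a unit vector; a simplex $(y_{d,r})_{r\le R_j}$ for each $d\in D_j$; and one more simplex $(g_{j,r})_{r\le R_j}$. Let $(g'_{j,r})$ be the simplex of $H'_j$, and let $e_0=0$. For $d\in D_j$ let $V_d$ be the indexed family consisting of the
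\begin{align*}
 &\text{entry vectors}&&(a_d-e_{j-1})/R_{j-1}-y_{d^-,r}&&(r\le R_{j-1}),\\
 &\text{exit vectors}&&-(a_d-e_{j-1})/R_j-\textstyle\sum_{d'\in D_j\setminus\{d\}}y_{d',r}&&(r\le R_j),\\
 &\text{keys}&&-g_{h,r}+\varepsilon_dg'_{h,r}&&(r\le R_h).
\end{align*}
Here $y_{d^-,r}$ is omitted if $d$ has no parent, and the keys are present only if $d$ opens a gate $h$. The family $V_d$ has sum $0$ and at most $3R_j$ members, and $\|\Theta v\|_B\le\gamma_j$ for $v\in V_d$.

Apply Lemma \ref{switch} to the classes $X_d=V_d\times\{1,\dots,L_j\}$, $d\in D_j$, and one additional class with a single element. Call the resulting set $\Omega_j$. Since $2|X|^2\le32|D_j|^2n_j^{30}$ and $n_j\ge10^4|D_j|^2$, the vectors $c(\omega)$ fit into the unused coordinates of $H_j$. The terms of stage $j$ are the
\begin{align*}
 &\text{transfer terms}&&(e_j-e_{j-1})/R_j+\textstyle\sum_{d\in D_j}y_{d,r}&&(r\le R_j),\\
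 &\text{gate terms}&&g_{j,r}&&(r\le R_j),\\
 &\text{switch terms}&&c(\omega)+L_j^{-1}\textstyle\sum_{d\in D_j}\sum_{(v,l)\in X_d}\lambda_{(v,l)}(\omega)\,v&&(\omega\in\Omega_j).
\end{align*}
The gate terms of a stage add up to $0$, and so do its switch terms. All terms of the stages $1,\dots,j$ add up to $e_j$.

\medskip
\emph{Step 3: each point of $A$ is a sum.} Let $\alpha\in G_{j_0}$, and let $d_j\in D_j$ contain $\alpha$ for $j\ge j_0$. If $N_i$ contains almost all $x_k^\alpha$, then it contains almost all $a_{d_j}$. Hence $a_{d_j}\to\psi(\alpha)$.

Split $\Omega_j$ as in Lemma \ref{switch}(a) for the class of $d_j$. For $v\in V_{d_j}$, join the $L_j$ pieces with $\lambda=1_{\{(v,l)\}}$ into the \emph{packet} of $v$. Its sum is $v$. By \eqref{J}, the images of its partial sums are within $B$-distance $9/n_j$ of the segment $[0,\Theta v]$. The other pieces form the \emph{remainder}, whose sum is $0$. We order them so that those with $\lambda=-1_{\{(v,l)\}}$ appear by increasing $l$. Since $V_{d_j}$ has sum $0$, the images of the partial sums of the remainder have $B$-norm at most $(3\gamma_j+9)/n_j$.

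Begin the series with the transfer and switch terms of the stages below $j_0$, the entry packets of $d_{j_0}$, and the terms of the finitely many gates opened by none of the $d_j$. Their sum is $a_{d_{j_0}}$. Then, for $j=j_0,j_0+1,\dots$, add in turn:
\begin{itemize}
\item[(i)] the remainder of $\Omega_j$;
\item[(ii)] if $d_j$ opens gate $h$: for $r=1,\dots,R_h$, the term $g_{h,r}$ and the packet of the $r$-th key;
\item[(iii)] for $r=1,\dots,R_j$, the $r$-th transfer term of stage $j$, the $r$-th exit packet of $d_j$ and the $r$-th entry packet of $d_{j+1}$.
\end{itemize}
Every term is used once. Parts (i) and (ii) have sum $0$. Up to an error of $B$-norm at most $2/n_h+9/n_j$, the images of the partial sums of (ii) are convex combinations of the vectors $\varepsilon_{d_j}U_h(g'_{h,1}+\dots+g'_{h,r})$. These tend to $0$ by (T1), because $T(\alpha)$ is well-founded.

Each triple in (iii) has sum $(a_{d_{j+1}}-a_{d_j})/R_j$. The images of its three vectors tend to $0$ uniformly in $r$, by \eqref{J} and because $(a_{d_j})$ is bounded. So during the $j$-th round the partial sums of the series differ from points of the segment $[a_{d_j},a_{d_{j+1}}]$ by vectors which tend to $0$. The series converges to $\psi(\alpha)$.

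\medskip
\emph{Step 4: a convergent rearrangement selects nested cells.} Consider any order in which the series converges, say to $x$. Let $I_k$ be the set of its first $k$ terms, $k\ge0$. For a finite set $I$ of terms, denote the components of their sum in $F$, $H_j$, $H'_j$ by $\ell(I)$, $z_j(I)$, $z'_j(I)$, and its image in $E$ by $u(I)$. Let $\tau_j(I)$ be the proportion of the transfer terms of stage $j$ which belong to $I$. For $d\in D_j$ and $v\in V_d$ put
\[
 \mu_v(I)=L_j^{-1}\sum_l\lambda_{(v,l)}(I\cap\Omega_j)\in[-1,1].
\]
Let $o_d(I)$ be the mean of $\mu_v(I)$ over the entry vectors of $d$ minus its mean over the exit vectors. Then $|o_d|\le2$ and $\ell(I)=\sum_j\sum_{d\in D_j}o_d(I)a_d$.

Let $\ci$ be the chain of all $I_k$ or an initial part of it. Call $\ci$ \emph{good at} $j$ if $\|z_j(I)\|_2\le n_j^3$ for all $I\in\ci$. Suppose that $\ci$ is good at every $j>h$. For each such $j$, Lemma \ref{switch}(b) gives a cell $d_j\in D_j$ with
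\begin{equation}\label{off}
 \sum_{d\in D_j\setminus\{d_j\}}\ \sum_{v\in V_d}|\mu_v(I)|\le n_j^6/L_j=n_j^{-2}\qquad(I\in\ci).
\end{equation}
(If the lemma selects the additional class, any cell will do.) The coefficient of $e_j$ in $z_j(I)$ is $\tau_j-\tau_{j+1}-\sum_{d\in D_{j+1}}o_d$. Therefore
\begin{equation}\label{theta}
 \theta_j:=o_{d_{j+1}}-\tau_j+\tau_{j+1}\quad\text{satisfies}\quad|\theta_j|\le n_j^{-4}+n_{j+1}^{-2}\le1/n_j\quad\text{on }\ci .
\end{equation}
We claim moreover that
\begin{equation}\label{child}
 d_j\text{ is the parent of }d_{j+1},\quad\text{or else}\quad\tau_j\le3/n_j\text{ on }\ci .
\end{equation}
Indeed, suppose that $d_j$ is not the parent of $d_{j+1}$. The vectors $y_{d_j,r}$ then occur only in transfer terms and in families $V_d$ covered by \eqref{off}. By \eqref{simplex}, $\tau_j(1-\tau_j)\le(n_j^3+1)^2/R_j\le2/n_j$ on $\ci$. As $\tau_j$ starts at $0$ and grows in steps of $1/R_j$, it never reaches $1/4$, and \eqref{child} follows.

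Put $\ell_h=\sum_{j>h}\sum_{d\in D_j}o_da_d$ and $\kappa_h=o_{d_{h+1}}+\tau_{h+1}\in[-3,3]$. Summation by parts gives
\[
 \ell_h-\kappa_ha_{d_{h+1}}=\sum_{j>h}\Bigl(\tau_j(a_{d_{j+1}}-a_{d_j})+\theta_ja_{d_{j+1}}+\sum_{d\in D_j\setminus\{d_j\}}o_da_d\Bigr),
\]
a finite sum for each $I$. By \eqref{labels} and \eqref{off}--\eqref{child}, the $j$-th summand has $\rho_{j-1}$-seminorm at most $3\cdot2^{-j}+8\beta_j/n_j\le4\cdot2^{-j}$. Hence
\begin{equation}\label{main}
 \rho_h\bigl(\ell_h(I)-\kappa_h(I)a_{d_{h+1}}\bigr)\le4\cdot2^{-h}\qquad(I\in\ci).
\end{equation}
In particular $p_h(\ell(I))\le2\beta_h\sum_{j\le h}|D_j|+3\beta_h+2\le\gamma_h$. Fix $j_0\in\N$ with $j_0\ge\sup_kp(u(I_k))$. If $h\ge j_0$, then \eqref{J} yields
\[
 \|z_h(I)\|_2\le n_h^2\,p_h\bigl(u(I)-\ell(I)\bigr)\le n_h^2(h+\gamma_h)\le n_h^3 ,
\]
so $\ci$ is good at $h$ as well.

A finite chain is trivially good at all large $j$. By downward induction it is good at all $j\ge j_0$, and so the full chain $(I_k)$ is good at all $j\ge j_0$. From now on $d_j$, $j\ge j_0$, are the cells selected for the full chain. Each $\tau_j$ eventually equals $1$, so \eqref{child} shows that $d_{j_0}\supset d_{j_0+1}\supset\cdots$. In particular, each gate is opened by at most one of these cells.

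For fixed $h\ge j_0$ and large $k$ we have $\kappa_h(I_k)=1$ and $\ell_h(I_k)=\ell(I_k)$. Also
\begin{equation}\label{vanish}
 z_j(I_k)\to0\quad\text{and}\quad z'_j(I_k)\to0\qquad(k\to\infty)\quad\text{for every }j .
\end{equation}
To see this, let $i$ be large and let $I_k$ contain the stages $1,\dots,i$, whose sum is $e_i$. The later stages contribute to $H_j$ and $H_j'$ only through keys of cells that were not selected. By \eqref{off}, each of these two contributions has norm at most $\sum_{l>i}n_l^{-2}$.

\medskip
\emph{Step 5: the cells shrink to a point of $G$.} For $h\ge j_0$ let $I^h$ be one of the sets $I_k$ containing exactly half of the gate terms of stage $h$. Their sum has norm $\sqrt{R_h}/2\ge50n_h^3$, whereas $\|z_h(I^h)\|_2\le n_h^3$. The keys of unselected cells contribute at most $1$ to these coordinates. So some selected cell $d$ opens gate $h$, and its keys contribute a vector of norm at least $\sqrt{R_h}/2-n_h^3-1$. The form of the keys now gives
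\begin{equation}\label{big}
 \|z'_h(I^h)\|_2\ge\sqrt{R_h}/3\qquad\text{if }\varepsilon_d=1 .
\end{equation}
The first $h$ coordinates are constant on a cell which opens gate $h$. Thus $\alpha^{d_j}$ converges to some $\alpha\in\NN$, and \eqref{big} applies whenever $s^h\in T(\alpha)$.

We show that $\xi_h=U_hz'_h(I^h)$ tends to $0$. Given $\sigma\in\NN$, Lemma \ref{df} yields $s=\sigma|m$ with $x-u(I_k)\in C_s$ for $k\ge m$. For large $h$ the seminorm $q=q_{h,s}$ is defined and vanishes on $u(I_0),\dots,u(I_m)$. Hence $q(u(I_k))\le2$ for all $k$, and \eqref{main} gives
\[
 q\bigl(U_hz'_h(I_k)+\kappa_h(I_k)a_{d_{h+1}}\bigr)\le4\qquad\text{for all }k .
\]
Letting $k\to\infty$ and using \eqref{vanish}, we obtain $q(a_{d_{h+1}})\le4$. Taking $I_k=I^h$, we then obtain $q(\xi_h)\le16$, so $\xi_h\in96\,C_s$ by \eqref{U}. Lemma \ref{df} shows that $\xi_h\to0$. By \eqref{big} and (T2), the tree $T(\alpha)$ is well-founded, that is, $\alpha\in G$. (In the analytic case this is automatic.)

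\medskip
\emph{Step 6: the sum.} The functional $\phi_i$ vanishes on the ranges of $J_j$ and $U_j$ for $j>i$. So $\phi_i(x)=\lim_k\phi_i(\ell(I_k))$ by \eqref{vanish}. For $h\ge\max(i,j_0)$, estimate \eqref{main} and the choice of the $a_d$ give
\[
 \bigl|\phi_i\bigl(x-\psi(\alpha^{d_{h+1}})\bigr)\bigr|\le5\cdot2^{-h}.
\]
Since $\psi$ is continuous at $\alpha$, it follows that $\phi_i(x)=\phi_i(\psi(\alpha))$ for all $i$. Both points lie in $\ov F$, so $x=\psi(\alpha)\in A$.
\end{proof}

We obtain a converse of the rearrangement theorem which, in contrast to \cite[Theorem 3.1]{BD}, assumes neither local convergence nor a formula for the domain of sums.

\begin{cor}
For every (DF)-space $E$ the following are equivalent:
\begin{itemize}
\item[\rm(1)] $E$ is nuclear.
\item[\rm(2)] Every domain of sums in $E$ is an affine subspace.
\item[\rm(3)] No domain of sums in $E$ consists of exactly two points.
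\end{itemize}
\end{cor}

\begin{proof}
If $E$ is nuclear, apply \eqref{bd} in its completion, which is a nuclear (DF)-space, and intersect with $E$. This gives (2), and (2) clearly implies (3). Finite sets are analytic and accessible, so (3) implies (1) by Theorem \ref{real}.
\end{proof}

\section{Beyond analytic sets}

A normed space has finite cotype if, for some $2\le q<\infty$ and some $c$, every finite family in it satisfies $(\sum\|x_i\|^q)^{1/q}\le c\operatorname{Ave}_\pm\|\sum\pm x_i\|$.

\begin{theo}\label{class}
Let $E$ be a complete (DF)-space.
\begin{itemize}
\item[\rm(a)] Every domain of sums in $E$ is a $\PCA$ set.
\item[\rm(b)] If $E$ is neither nuclear nor wild, then the domains of sums are exactly the nonempty accessible analytic sets.
\item[\rm(c)] If $E$ is wild and has a fundamental system whose steps have finite cotype, then the domains of sums are exactly the nonempty accessible $\PCA$ sets.
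\end{itemize}
\end{theo}

We first describe wildness in terms of the trees
\[
 t(x)=\{s\in\Seq\mid x\notin C_s\},\qquad x\in E .
\]
If $t(x_k)\to t$ in $2^\Seq$, then by Lemma \ref{df} we have $x_k\to0$ if and only if $t$ is well-founded.

\begin{lemma}\label{hur}
Let $B\in\cb(E)$, let $K$ be the closure of $t(B)$ in $2^\Seq$, and let $W$ be the set of well-founded trees in $K$. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $B$ contains a family $(x_s)$ as in the definition of wildness.
\item[\rm(2)] For some countable $D\subset B$, the decreasing sequences of subsets of $D$ which tend to zero form a non-Borel subset of $(2^D)^\N$.
\item[\rm(3)] There are $t_s\in W$, $s\in\Seq$, with two properties. If $T$ is a well-founded tree, then all cluster points of $(t_s)_{s\in T}$ lie in $W$. If $\beta\in\NN$, then $t_{\beta|k}$ converges to a tree with a branch.
\end{itemize}
\end{lemma}

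\begin{proof}
(1) implies (2), because $T\mapsto(\{x_{s^h}\mid s^h\in T,\ h\ge m\})_m$ is a Borel map and well-foundedness is not a Borel condition.

Assume (2). By Lemma \ref{df}, a decreasing sequence $(Y_m)$ of subsets of $B$ tends to zero if and only if $\bigcap_m\ov{t(Y_m)}\subset W$. Suppose that $W$ is the intersection of open sets $O_i\subset K$, $i\in\N$. The condition then says that for each $i$ some $t(Y_m)$ lies in a clopen subset of $K$ contained in $O_i$. This is a Borel condition, contrary to (2). So the coanalytic set $W$ is not a $G_\delta$ in $K$.

By Hurewicz's theorem \cite[21.18]{Ke}, there is a Cantor set $K_0\subset K$ in which $K_0\cap W$ is countable and dense. The Cantor set is countable dense homogeneous. Hence we may identify $K_0$ with $2^\N$ in such a way that $K_0\cap W$ corresponds to the finite subsets of $\N$. Let $t_s$ correspond to $\{s_1,s_1+s_2,\dots,s_1+\dots+s_{|s|}\}$. A cluster point along $T$ which corresponds to an infinite set determines a branch of $T$, and (3) follows.

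Assume (3). For $s=s^h$ choose $x_s\in B$ such that $t(x_s)$ and $t_s$ agree on $s^1,\dots,s^h$. By compactness and the observation before the lemma, this family satisfies (1).
\end{proof}

The next proof uses the spreading models of Brunel and Sucheston \cite{BS} and a weighted Haar expansion.

\begin{prop}\label{test}
A wild (DF)-space with steps of finite cotype has a test system.
\end{prop}

\begin{proof}
Omitting finitely many steps, we may assume that Lemma \ref{hur}(3) holds for $B=B_1$. Choose $x_{s,k}\in B$ with $t(x_{s,k})\to t_s$ as $k\to\infty$; then $x_{s,k}\to0$ in $E$. Let $F$ be the span of all these vectors. For $s=s^h$, call $y_1,\dots,y_m\in F$ \emph{suitable} if the following holds for all $u\in\{s^1,\dots,s^h\}$ and $n\le h$:
\begin{itemize}
\item[(i)] $y_i\in3B$; moreover $y_i\in3C_u$ if $u\notin t_s$, and $\|y_i\|_{C_u}\ge1/2$ if $u\in t_s$.
\item[(ii)] For each of the norms $\|\cdot\|_{C_u}$ and $\|\cdot\|_{B_n}$, all $w\in\R^m$ and all $I\subset\{1,\dots,m\}$,
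\[
 \Bigl\|\sum_{i\in I}w_iy_i\Bigr\|\le\Bigl\|\sum_{i=1}^mw_iy_i\Bigr\|+\|w\|_\infty/h .
\]
\end{itemize}
We show that suitable vectors exist for every $m$, in the kernel of any finite rank seminorm $\rho$. By Ramsey's theorem, $(x_{s,k})_k$ has a subsequence $(x_k)$ such that, for each of these finitely many norms, the limits
\[
 \Bigl|\sum w_ie_i\Bigr|=\lim\Bigl\|\sum w_ix_{k_i}\Bigr\|\qquad(k_1<k_2<\cdots,\ k_1\to\infty)
\]
exist for all finitely supported $w$. The resulting seminorms are invariant under spreading of the unit vectors $e_i$. Deleting one summand from $\sum w_i(e_{2i-1}-e_{2i})$ does not increase them: spread out the other summands, place this one in $N$ consecutive positions, average, and let $N\to\infty$.

If $u\in t_s$, then $|e_1-e_2|\ge1$ for the norm $\|\cdot\|_{C_u}$, because this norm is lower semicontinuous and $x_k\to0$. So $m$ consecutive differences $x_{2k-1}-x_{2k}$, taken far enough out, satisfy (i) and (ii) with room to spare. These differences tend to $0$ in $E$, and $\ker\rho$ is closed and of finite codimension. Hence their $B$-distances from $F\cap\ker\rho$ tend to $0$, and a small perturbation gives suitable vectors in $\ker\rho$.

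For $R=2^N$, regard $z\in\R^R$ as a step function on $[0,1]$. Expand $z$ minus its mean in the Haar functions with values $\pm1$ on their supports. Let $c_{l,i}$, where $1\le l\le N$ and $1\le i\le2^{l-1}$, be the coefficients, and put $Pz=(l^{-2}c_{l,i})\in\R^{R-1}$. The indicator of an initial interval has at most one nonzero coefficient on each level, of modulus at most $1/2$. Thus
\begin{equation}\label{haar1}
 \|P(g_1+\dots+g_r)\|_1\le1 .
\end{equation}
If $z$ has mean $0$ and $q\ge2$, estimating each level in $L_2[0,1]$ gives
\begin{equation}\label{haar2}
 R^{-1/2}\|z\|_2\le\sum_{l\ge1}l^2\min\bigl(\|Pz\|_\infty,\ 2^{-(l-1)/q}\|Pz\|_q\bigr).
\end{equation}
Let $\cu(s,R)$ consist of all maps $z\mapsto\sum(Pz)_iy_i$ with $y_1,\dots,y_{R-1}$ suitable for $s$. Then (T0) holds with the bounded set $3B$.

For (T1), let $T$ be well-founded. Each sequence of distinct elements of $T$ has a subsequence along which $t_s$ converges to a well-founded tree $t$. Given $\sigma$, choose $u=\sigma|m\notin t$. By (i) and \eqref{haar1}, eventually all $U_s(g_1+\dots+g_r)$ lie in $3C_u$ along this subsequence. Lemma \ref{df} gives (T1).

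For (T2), suppose that $T$ has a branch $\beta$, and let $s$ run through $\beta|1,\beta|2,\dots$. Put $w_s=Pz_s$. The limit of the trees $t_s$ has a branch $\sigma$, so each $\sigma|m$ eventually lies in $t_s$. Given $\delta>0$, Lemma \ref{df} yields $m$ such that eventually $U_sz_s\in\delta C_{\sigma|m}$. Then (i), and (ii) for singletons $I$, give $\|w_s\|_\infty/2\le\delta+\|w_s\|_\infty/h$ for all late $s=s^h$. Hence $\|w_s\|_\infty\to0$.

The null sequence $(U_sz_s)$ also lies in some $B_n$. Since $B_n\subset\sigma_nC_{\sigma|n}$, the vectors defining $U_s$ eventually satisfy $\|y_i\|_{B_n}\ge1/(2\sigma_n)$. By (ii), eventually all sums $\sum\pm w_{s,i}y_i$ lie in $3B_n$. If $E_{B_n}$ has cotype $q$, it follows that $\|w_s\|_q$ is bounded. By dominated convergence in \eqref{haar2}, $R_s^{-1/2}\|z_s\|_2\to0$. This contradicts $\|z_s\|_2\ge\sqrt{R_s}/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
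Given a convergent series, let $\Pi$ be the set of those $\pi$ in the Polish group of permutations of $\N$ for which $\sum u_{\pi(k)}$ converges. Put
\[
 Y_m(\pi)=\Bigl\{\sum_{k=i}^lu_{\pi(k)}\Bigm| m\le i\le l\Bigr\}.
\]
By completeness, $\pi\in\Pi$ if and only if $Y_m(\pi)$ tends to zero. So $\Pi$ is coanalytic by Lemma \ref{df}(c). For $\pi\in\Pi$ the set $Y_1(\pi)$ lies in some $B_n$. Hence, if $E$ is not wild, Lemma \ref{hur} applied to each $B_n$ shows that $\Pi$ is Borel.

Let $\nu_s(\pi)$ be the least $m$ with $Y_m(\pi)\subset C_s$, or $0$ if there is none. The map $\nu=(\nu_s)_{s\in\Seq}$ is Borel. Its graph over $\Pi$ is therefore coanalytic, and it is Borel if $\Pi$ is. Suppose that $\pi,\pi'\in\Pi$ satisfy $\nu_s(\pi)=\nu_s(\pi')=m>0$ and agree up to $m$. Then their sums differ by an element of $2C_s$. By Lemma \ref{df}, the sum is thus a continuous function on this graph. This proves (a), and it shows that all domains of sums are analytic if $E$ is not wild.

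Now (b) follows from Theorem \ref{real}. A complete wild space is not nuclear, since its convergent sequences do not all converge locally. So (c) follows from (a), Proposition \ref{test} and Theorem \ref{real}.
\end{proof}

Part (b) covers every nonnuclear, complete (DF)-space whose convergent sequences converge locally. We finish by showing that the case in part (c) occurs.

\begin{exam}
For $s\in\Seq$ put $w_n(s)=n\prod s_i$, the product being taken over all $i<n$ with $i\le|s|$. Let $E$ be the strong dual of the K\"othe echelon space of order $2$ with matrix $(w_n)$. A fundamental system is given by
\[
 B_n=\Bigl\{x\in\R^\Seq\Bigm|\sum_s|x(s)/w_n(s)|^2\le1\Bigr\},
\]
and its steps are Hilbert spaces.

The unit vectors $x_s\in B_1$ show that $E$ is wild. Consider a sequence of distinct elements of a well-founded tree. By K\"onig's lemma some $w_n$ is unbounded on it, so a subsequence of the corresponding $x_s$ tends to $0$ in $E_{B_n}$. Hence $(x_s)$ tends to zero along the tree. On the other hand, for $\beta\in\NN$ put $\sigma_n=2^n\sup_kw_n(\beta|k)$. On $C_{\sigma|m}$ the coordinate $\beta|k$ has modulus at most $1-2^{-m}$. So no $x_{\beta|k}$ lies in any $C_{\sigma|m}$, and $x_{\beta|k}$ does not tend to $0$.

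Since $[B_1]=E$, the domains of sums in $E$ are exactly its nonempty $\PCA$ subsets. There is a nonmeasurable $\PCA$ set of reals if $V=L$, and there is none under Martin's axiom and the negation of the continuum hypothesis (see \cite[Chapters 25 and 26]{Je}). It is therefore independent of ZFC whether every domain of sums in $E$ which lies on a line is Lebesgue measurable.
\end{exam}

\end{document}
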